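\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Ht}{H^2(\fM;\C)}
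\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\mMod}{\text{-}\mathrm{Mod}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\LLoc}{\mathbb{L}\mathrm{Loc}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cas}{Cas}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Derived localization for conical symplectic resolutions\\ via line bundles}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Braden, Proudfoot, and Webster proved that derived localization holds for all but finitely many quantizations of a conical symplectic resolution along a line of periods with ample direction. We give a short algebraic proof, valid for every direction in which the resolution deforms to an affine variety. The main point is that a quantized line bundle is a direct summand of a free module at all but finitely many points of the line. The finiteness comes from Borel's fixed point theorem and Noetherian induction.
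\end{quote}}

\section{Introduction}

\begin{quote}
\textsl{But it turns out that a general fibre $\mathcal{Y}_t$ is an affine variety.}

\hfill --Yoshinori Namikawa, {\em Poisson deformations and birational geometry} \cite{Na15}
\end{quote}

Our aim is to show how little separates this observation from the derived localization theorem. On an affine variety, every line bundle is a direct summand of a trivial bundle. A symplectic resolution is rarely affine, but its quantizations are indexed by the same vector space as its deformations, and a generic quantization inherits this property from a generic deformation. Finitely many line bundles generate the derived category, so the property only has to be checked finitely many times.

Let $\fM\to\fM_0$ be a conical symplectic resolution. Call a class $\eta\in\Ht$ {\bf generic} if the fiber over $\eta$ of the universal Poisson deformation of $\fM$ is affine. We prove the following result (Theorem \ref{main}).

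\begin{theoremA}
Let $\lambda,\eta\in\Ht$, with $\eta$ generic. For example, $\eta$ may be the Chern class of an ample line bundle on $\fM$, or of the strict transform of an ample line bundle on another conical symplectic resolution of $\fM_0$. Then there is a finite set $\Sigma\subset\C$ such that, for $k\notin\Sigma$, derived global sections and derived localization are inverse equivalences of bounded derived categories for the quantization of $\fM$ with period $\lambda+k\eta$.
\end{theoremA}

For integral $\eta$, this is the main theorem of Braden, Proudfoot, and Webster \cite[Theorems A and 4.17]{BPW}. Their proof applies a criterion of Kaledin \cite{Ka08} to the diagonal bimodule on $\fM\times\fM$, uses semismallness to see that the obstruction is holonomic, and then shows that the parameter satisfies a polynomial equation on any holonomic module. That last step needs a quantized moment map on the total space of a line bundle, a finiteness theorem of Kashiwara and Schapira \cite{KS}, and a quantum GAGA theorem, which in turn rests on $\Z$-algebras and a computation of periods. We use none of these. What we keep is the one-parameter deformation of $\fM$ and its quantization, due to Kaledin, Namikawa, and Bezrukavnikov (Theorems \ref{namikawa} and \ref{periods}). The rest of the proof uses only basic facts about filtered sheaves and textbook algebraic geometry.

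In Section \ref{sec:resolutions}, we show that certain quotients of the coordinate ring of the deformation have finite-dimensional Poisson centers (Proposition \ref{center}). Finiteness statements of this kind are usually derived from Kaledin's theorem that $\fM_0$ has finitely many symplectic leaves \cite{Ka06}; compare \cite{ES} and Losev's appendix to it. We give a direct argument that does not need that theorem.

In Section \ref{sec:quantizations}, we deduce that a quantized line bundle is generically a summand of a free module (Proposition \ref{summand}). The closest earlier work is the generic Morita property of translation bimodules, proved in \cite[\S 5.3]{BPW} from the holonomic machinery above, and by Losev \cite[\S 2.5]{Lo17b} from his theorem on supports of Harish-Chandra bimodules \cite[2.6]{Lo17a}. Those authors use it to obtain abelian localization in an ample direction, along lines that go back to \cite{BB} and \cite{KR}. Besides its proof, what differs here is that the line bundle is unrelated to $\eta$, and is used only as a left module.

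In Section \ref{sec:localization}, we show that a fixed finite set of line bundles generates the derived category of every quantization (Proposition \ref{generators}), by quantizing an argument of Orlov \cite{Or}. Theorem A then follows formally, much as in \cite[1.2]{Ka08}. We do not try to determine the set $\Sigma$; for results in that direction, see \cite{MN} and \cite{Lo21}.

\section{Conical symplectic resolutions}\label{sec:resolutions}

Let $\bS=\C^\times$. A {\bf conical symplectic resolution} of weight $n>0$ is a smooth complex symplectic variety $\fM$, with an action of $\bS$ scaling the symplectic form with weight $n$, such that $\C[\fM]$ is positively graded and $\fM\to\fM_0:=\Spec\C[\fM]$ is a projective resolution of singularities. Here {\bf positively graded} means that there is nothing in negative degrees and only $\C$ in degree zero. We put $d:=\dim\fM$.

\subsection{Deformations}

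The following result is contained in \cite{Na08} and \cite[Main Theorem]{Na15}.

\begin{theorem}[Namikawa]\label{namikawa}
There is a universal Poisson deformation $\sM\to\Ht$ of $\fM$. It is a smooth $\bS$-equivariant family of symplectic varieties, with linear functions on the base having degree $n$, and $\sM$ is projective over the spectrum of a finitely generated positively graded algebra. The classes whose fibers are not affine form a finite union of hyperplanes. These hyperplanes do not meet the ample cone of $\fM$, nor the strict transform of the ample cone of any other conical symplectic resolution of $\fM_0$.
\end{theorem}

In particular, the two kinds of Chern classes named in Theorem A are generic. From now on we fix a generic class $\eta$. Let $\fX\to\Spec\C[t]$ be the pullback of $\sM$ along $t\mapsto t\eta$, and let $R:=\C[\fX]$. Then $\fM\subset\fX$ is the divisor $t=0$, and $\fX$ has the following properties.
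\begin{itemize}
\item[(X1)] The algebra $R$ is finitely generated and positively graded, and $\fX\to\Spec R$ is projective and surjective.
\item[(X2)] The open set $\fX\smallsetminus\fM$ is affine.
\item[(X3)] We have $H^i(\fX;\cO)=0$ for all $i>0$.
\end{itemize}
The first is immediate from the theorem. For the second, every nonzero multiple of $\eta$ is generic, so the projective map $\fX\smallsetminus\fM\to\Spec R[t^{-1}]$ has affine fibers and is therefore finite. It follows that $\fX\to\Spec R$ is birational. Since $\fX$ is smooth with trivial canonical bundle, (X3) follows from Grauert--Riemenschneider vanishing. For the same reason, $H^i(\fM;\cO)=0$ for $i>0$.

\subsection{Poisson centers}

\begin{lemma}\label{nilpotent}
Let $J\subset R$ be an ideal containing a power of $t$. If $f\in R$ is homogeneous of positive degree and $\{f,R\}\subset J$, then some power of $f$ lies in $J$.
\end{lemma}

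\begin{proof}
We show that $f$ lies in every maximal ideal $\mathfrak m\supset J$. Let $F\subset\fX$ be the subscheme cut out by $\mathfrak m$. It is nonempty and projective by (X1), and it lies in $\fM$ because $t\in\mathfrak m$. The vector field $\xi:=\{f,-\}$ takes $\mathfrak m$ into itself, so it restricts to $F$. We claim that it has a zero there.

Let $\sL$ be a very ample line bundle on $\fX$. Locally, there are $\C$-linear operators $\nabla$ on $\sL$ satisfying $\nabla(gs)=\xi(g)s+g\nabla s$, and any two differ by a function. Since $H^1(\fX;\cO)=0$, there is a global one. It preserves $\mathfrak m\sL$, so it acts on the finite-dimensional space $W:=\Gamma(F;\sL|_F)$. By the Leibniz rule, the resulting linear vector field on $\mathbb P(W^*)$ is tangent to $F\subset\mathbb P(W^*)$ and restricts to $\xi|_F$. The Zariski closure of $\exp(\C\nabla)$ in $\mathrm{GL}(W)$ is thus a connected commutative group preserving $F$. By Borel's fixed point theorem it fixes a point $x\in F$, and $\xi$ vanishes at $x$.

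Since $\fM$ is symplectic, $x$ is a critical point of $f|_\fM$. Differentiating $f|_\fM$ along the $\bS$-action gives $(\deg f)f(x)=0$. Hence $f\in\mathfrak m$.
\end{proof}

For a Poisson ideal $J\subset R$, let $\Cas(J)$ denote the Poisson center of $R/J$.

\begin{proposition}\label{center}
If $J\subset R$ is a homogeneous Poisson ideal containing a power of $t$, then $\Cas(J)$ is finite-dimensional.
\end{proposition}

\begin{proof}
Suppose not, and let $J$ be a maximal counterexample. The space $\Cas(J)$ is graded, so there is a homogeneous $f\notin J$ of positive degree with $\{f,R\}\subset J$. For all $g,a\in R$, we have
\begin{equation}\label{leibniz}
\{fg,a\}\equiv f\{g,a\}\pmod J.
\end{equation}
Thus $J+Rf$ and $(J:f)=\{g\mid fg\in J\}$ are homogeneous Poisson ideals. The first strictly contains $J$. So does the second, since $f$ is a nonzero nilpotent in $R/J$ by Lemma \ref{nilpotent}. By \eqref{leibniz}, the exact sequence
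\[
0\longrightarrow R/(J:f)\overset{f}{\longrightarrow}R/J\longrightarrow R/(J+Rf)\longrightarrow 0
\]
commutes with the operators $\{-,a\}$. Taking their common kernel gives an exact sequence
\[
0\longrightarrow \Cas\big((J:f)\big)\longrightarrow\Cas(J)\longrightarrow\Cas(J+Rf).
\]
The outer terms are finite-dimensional by the maximality of $J$, which is a contradiction.
\end{proof}

\section{Quantizations}\label{sec:quantizations}

In this section $Y$ stands for either $\fM$ or $\fX$. We use the {\bf conical topology}, whose open sets are the $\bS$-stable Zariski open sets. By Sumihiro's theorem, the affine ones form a basis and every line bundle on $Y$ admits an equivariant structure. Coherent sheaves will always be equivariant, and so graded. Filtrations are increasing and indexed by $\Z$, and {\bf complete} means exhaustive, separated, and complete. We omit shifts of gradings and filtrations from the notation.

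\subsection{The period map}

A {\bf quantization} of $Y$ is a sheaf of algebras $\cD$ with a complete filtration $\cD(p)$ and an isomorphism $\gr\cD\cong\cO_Y$, such that $[\cD(p),\cD(q)]\subset\cD(p+q-n)$ and the commutator induces the Poisson bracket. The following result is \cite[1.8 and 6.4]{BK}, in the graded form of \cite[\S 2.3]{Lo12}; see also \cite[\S 2.2]{Lo17b}.

\begin{theorem}[Bezrukavnikov and Kaledin, Losev]\label{periods}
The quantizations of $\fM$ are classified by their periods, which range over $\Ht$. There is a quantization of $\sM$ over $\C[\Ht]$ whose specialization at any $\mu\in\Ht$ is the quantization of $\fM$ with period $\mu$.
\end{theorem}

Fix $\lambda\in\Ht$, and pull this family back along $\tau\mapsto\lambda+\tau\eta$. We obtain a quantization $\sD$ of $\fX$ with a central global section $\tau$, whose symbol is $t$, such that
\[
\cD_k:=\big(\sD/(\tau-k)\sD\big)\big|_\fM
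\]
is the quantization of $\fM$ with period $\lambda+k\eta$ for every $k\in\C$.

\subsection{Modules over quantizations}

Let $\cD$ be a quantization of $Y$, and let $\cD\mMod$ be the category of all sheaves of left $\cD$-modules. Ext groups are taken in this category. A {\bf good filtration} on a module $\cN$ is a complete module filtration such that $\gr\cN$ is coherent, and $\cN$ is called {\bf good} if it has one. We use two foundational facts, for which see \cite[\S 2]{Lo15} and \cite[\S 1.2]{KS}.
\begin{itemize}
\item The good modules form a full abelian subcategory $\cD\mmod\subset\cD\mMod$.
\item On an affine open set, a complete filtered sheaf with coherent associated graded has no higher cohomology, and taking its sections commutes with $\gr$.
\end{itemize}

\begin{remark}
In \cite{BPW} these notions are phrased in terms of $\bS$-equivariant sheaves over $\C((h^{1/n}))$ in the Zariski topology. One passes to our language by taking invariant sections over $\bS$-stable open sets, and back by the completed Rees construction \cite[\S 2]{Lo15}. Coherent lattices become good filtrations, and the functor $\Gamma_\bS$ becomes $\Gamma$.
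\end{remark}

A {\bf quantization of a vector bundle} $V$ is a module $\cV$ with a good filtration and an isomorphism $\gr\cV\cong V$. Lifting local homogeneous bases shows that $\cV$ is locally free as a filtered module. Similarly, completeness implies that a filtered map which is surjective on $\gr$ is surjective, and that $\gr$ of its kernel is the kernel of its $\gr$.

\begin{lemma}\label{lifting}
Let $\cV$ be a quantized vector bundle, let $\cN$ be a module with a good filtration, and put $G:=\sHom(\gr\cV,\gr\cN)$.
\begin{itemize}
\item[(a)] If $H^i(Y;G)=0$, then $\Ext^i(\cV,\cN)=0$.
\item[(b)] If $H^1(Y;G)=0$, then $\gr\Hom(\cV,\cN)=\Gamma(Y;G)$.
\item[(c)] If $Y=\fX$ and $\cV$ has rank one, then $\gr\Hom(\cV,\cN)\supset t^e\,\Gamma(\fX;G)$ for some $e$.
\end{itemize}
\end{lemma}

\begin{proof}
The groups $\Ext^i(\cV,\cN)=H^i(Y;\sHom(\cV,\cN))$ are computed by the \v Cech complex $(C,\partial)$ of a finite affine cover. This complex has a complete filtration, and $\gr C$ is the \v Cech complex of $G$.

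If $H^i(Y;G)=0$, then a cocycle in $C^i(p)$ can be moved into $C^i(p-1)$ by subtracting an element of $\partial C^{i-1}(p)$. Repeating and passing to the limit, we find that it lies in $\partial C^{i-1}(p)$. This proves (a). For (b), lift a section of degree $p$ to $x\in C^0(p)$. Then $\partial x\in C^1(p-1)$, so $\partial x=\partial x'$ for some $x'\in C^0(p-1)$, and $x-x'$ is the required homomorphism.

For (c), we use the cycles and boundaries of the spectral sequence of $C$. For $r\geq1$, consider all $p$ and all $x\in C^0(p)$ with $\partial x\in C^1(p-r)$. Let $Z_r\subset H^0(\fX;G)$ be spanned by the classes of these $x$ in degree $p$, and let $B_r\subset H^1(\fX;G)$ be spanned by the classes of the $\partial x$ in degree $p-r$. Put $B_0=0$. These are $R$-submodules, because $\End(\cV)$ acts on $C$ and $\gr\End(\cV)=R$ by (b) and (X3). We have $Z_1=\Gamma(\fX;G)$, and, as for any filtered complex, $\partial$ induces isomorphisms
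\[
Z_r/Z_{r+1}\cong B_r/B_{r-1}.
\]
The $R$-module $H^1(\fX;G)$ is finitely generated by (X1), and so killed by a power of $t$ by (X2). Hence the increasing chain $B_r$ stabilizes at some $B_s$, and a power of $t$ kills $Z_1/Z_{s+1}$.

It remains to see that $Z_{s+1}\subset\gr\Hom(\cV,\cN)$. Suppose that $x\in C^0(p)$ and $\partial x\in C^1(p-r)$ with $r>s$. Since $B_r=B_s$, there is an $x'\in C^0(p-r+s)$ with $\partial(x-x')\in C^1(p-r-1)$. Repeating, we obtain corrections that converge and do not change the symbol of $x$. The limit is a cocycle.
\end{proof}

\subsection{Quantizations of line bundles}

The next lemma is well known.

\begin{lemma}\label{line bundles}
Every line bundle on $Y$ has a quantization over $\cD$.
\end{lemma}

\begin{proof}
Trivialize the bundle by homogeneous sections on a finite affine cover. Lift its transition functions to sections $g_{ij}$ of $\cD$. These are invertible by completeness, and we may take $g_{ji}=g_{ij}^{-1}$. We have $g_{ij}g_{jl}g_{li}\in1+\cD(-r)$ with $r=1$. Whenever this holds for some $r\geq1$, the terms of degree $-r$ form a \v Cech $2$-cocycle of $\cO_Y$. Since $H^2(Y;\cO)=0$, multiplying the $g_{ij}$ by suitable sections of $1+\cD(-r)$ makes it hold for $r+1$. In the limit, the $g_{ij}$ satisfy the cocycle condition.
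\end{proof}

We now come to the main step.

\begin{proposition}\label{summand}
Let $\sE$ and $\sF$ be quantized line bundles over $\sD$. There is a nonzero polynomial $b$ such that the endomorphism $b(\tau)$ of $\sE$ factors through $\sF^{\oplus r}$ for some $r$. In particular, if $b(k)\neq0$, then the $\cD_k$-module $\sE/(\tau-k)\sE$ is a direct summand of $\big(\sF/(\tau-k)\sF\big)^{\oplus r}$.
\end{proposition}

\begin{proof}
Let $\sB:=\End(\sE)$, and let $I\subset\sB$ be the two-sided ideal of endomorphisms that factor through a finite sum of copies of $\sF$. By Lemma \ref{lifting}(b), we have $\gr\sB=R$; in particular, the filtration of $\sB$ begins in degree zero. The sheaf of endomorphisms of $\sE$ is locally $\sD^{\mathrm{op}}$, so the commutator of $\sB$ induces minus the Poisson bracket of $R$. Thus $J:=\gr I$ is a homogeneous Poisson ideal.

We claim that $J$ contains a power of $t$. Let $G$ be the line bundle $\sHom(\gr\sE,\gr\sF)$. On the affine variety $\fX\smallsetminus\fM$, the function $1$ is a sum of products of sections of $G^{-1}$ and $G$. Clearing denominators and taking homogeneous components gives
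\[
t^N=\sum_i v_iu_i,
\]
where $u_i\in\Gamma(\fX;G)$ and $v_i\in\Gamma(\fX;G^{-1})$ are homogeneous and $\deg u_i+\deg v_i=Nn$. By Lemma \ref{lifting}(c), after multiplying all of them by a power of $t$ and increasing $N$, we may assume that they are the symbols of maps $\tilde u_i\colon\sE\to\sF$ and $\tilde v_i\colon\sF\to\sE$. Then $\sum\tilde v_i\tilde u_i\in I$ has symbol $t^N$, as claimed.

The symbol of a central element of $\sB/I$ is Poisson central in $\gr(\sB/I)=R/J$. By Proposition \ref{center}, the center of $\sB/I$ is therefore finite-dimensional. It contains the images of $1,\tau,\tau^2,\ldots$, so $I$ contains a nonzero polynomial in $\tau$.
\end{proof}

\section{Localization}\label{sec:localization}

Let $\cD$ be a quantization of $\fM$, and let $A:=\Gamma(\cD)$. By Lemma \ref{lifting}, $\RG(\cD)=A$ and $\gr A=\C[\fM]$, so $A$ is Noetherian. Let $A\mmod$ be the category of finitely generated $A$-modules. The functor $\RG\colon D(\cD\mMod)\to D(A\mMod)$ has left adjoint $\LLoc:=\cD\otimes^L_A-$. We say that {\bf derived localization holds} for $\cD$ if these functors induce inverse equivalences between $D^b(\cD\mmod)$ and $D^b(A\mmod)$.

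\subsection{Generators}

Fix an ample line bundle $L$ on $\fM$. For each $m\in\Z$, let $\cE_m$ be a quantization of $L^m$ over $\cD$.

\begin{lemma}\label{serre}
Let $\cN$ be a module with a good filtration. For $m\gg0$, we have $\Ext^i(\cE_{-m},\cN)=0$ for all $i>0$, and there is a filtered map $\cE_{-m}^{\oplus r}\to\cN$ that is surjective on $\gr$. Furthermore, $D^b(\cD\mmod)\to D(\cD\mMod)$ is fully faithful.
\end{lemma}

\begin{proof}
For $m\gg0$, the sheaf $L^m\otimes\gr\cN$ is globally generated and has no higher cohomology. The first sentence thus follows from Lemma \ref{lifting}(a,b). It implies that, for good $\cN'$, the $\delta$-functor $\Ext^\bullet(-,\cN')$ on $\cD\mmod$ is coeffaceable. It therefore agrees with Yoneda Ext in $\cD\mmod$, which gives full faithfulness.
\end{proof}

A set of objects {\bf generates} a triangulated category if no proper thick subcategory contains it. Recall that a thick subcategory is a full triangulated subcategory closed under direct summands.

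\begin{proposition}\label{generators}
There is an integer $c$, depending on $\fM$ and $L$ but not on $\cD$ or the $\cE_m$, such that $\cE_1,\ldots,\cE_c$ generate $D^b(\cD\mmod)$.
\end{proposition}

\begin{proof}
We will twice use the following observation. Suppose that
\begin{equation}\label{long}
0\to\cN\to\cP_d\to\cdots\to\cP_0\to\cV\to0
\end{equation}
is an exact sequence of good modules, and that $\cV$ is a quantized vector bundle. Its class lies in $\Ext^{d+1}(\cV,\cN)$, which vanishes by Lemma \ref{lifting}(a). Hence $\cP_\bullet\cong\cV\oplus\cN[d]$ in the derived category, and any thick subcategory containing the $\cP_i$ contains both $\cV$ and $\cN$.

We first define $c$. Put $V_0:=\cO_\fM$. Given a vector bundle $V_{i-1}$, choose $a_i>0$ such that $V_{i-1}^*\otimes L^{a_i}$ is globally generated and has no $H^1$. A finite set of homogeneous generating sections gives an exact sequence of vector bundles
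\begin{equation}\label{classical}
0\to V_{i-1}\to(L^{a_i})^{\oplus r_i}\to V_i\to0.
\end{equation}
Let $c:=\max(a_1,\ldots,a_{d+1})$, and let $\mathcal C$ be the thick subcategory generated by $\cE_1,\ldots,\cE_c$.

Fix $m\in\Z$. We tensor the sequences \eqref{classical} with $L^m$ and quantize them in turn, starting from $\cV_0:=\cE_m$. Suppose that $\cV_{i-1}$ quantizes $V_{i-1}\otimes L^m$. The sheaf
\[
\sHom(\gr\cV_{i-1},\gr\cE_{m+a_i})=V_{i-1}^*\otimes L^{a_i}
\]
does not depend on $m$, and has no $H^1$. By Lemma \ref{lifting}(b), the inclusion in \eqref{classical} lifts to a map $\cV_{i-1}\to\cE_{m+a_i}^{\oplus r_i}$. Locally its symbol has a left inverse, so by completeness the map itself has a filtered left inverse. Thus it is injective, and its cokernel $\cV_i$ quantizes $V_i\otimes L^m$. Splicing gives a sequence of the form \eqref{long}:
\[
0\to\cE_m\to\cE_{m+a_1}^{\oplus r_1}\to\cdots\to\cE_{m+a_{d+1}}^{\oplus r_{d+1}}\to\cV_{d+1}\to0.
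\]
So $\cE_m$ lies in $\mathcal C$ whenever $\cE_{m+1},\ldots,\cE_{m+c}$ do. By descending induction, $\cE_m\in\mathcal C$ for all $m\leq c$.

Now let $\cN_0$ be any good module, and choose a good filtration. Lemma \ref{serre} gives exact sequences $0\to\cN_{i+1}\to\cP_i\to\cN_i\to0$ that remain exact on $\gr$, in which each $\cP_i\in\mathcal C$ is a sum of quantized line bundles. Since $\fM$ is smooth of dimension $d$, the syzygy $\gr\cN_d$ is a vector bundle. Applying the observation to
\[
0\to\cN_{2d+1}\to\cP_{2d}\to\cdots\to\cP_d\to\cN_d\to0
\]
shows that $\cN_d\in\mathcal C$. Hence $\cN_{d-1},\ldots,\cN_0\in\mathcal C$.
\end{proof}

\subsection{Derived localization}

\begin{lemma}\label{formal}
If $\cD$ generates $D^b(\cD\mmod)$, then derived localization holds for $\cD$.
\end{lemma}

\begin{proof}
Consider the objects $\cK\in D^b(\cD\mmod)$ such that $\RG(\cK)\in D^b(A\mmod)$ and the counit $\LLoc\,\RG(\cK)\to\cK$ is an isomorphism. They form a thick subcategory containing $\cD$, so every object has these two properties.

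Let $N\in A\mmod$. We must show that $\cK:=\LLoc(N)$ lies in $D^b(\cD\mmod)$ and that the unit $N\to\RG(\cK)$ is an isomorphism. A free resolution of $N$ represents $\cK$ by a bounded above complex of free $\cD$-modules of finite rank. These are $\Gamma$-acyclic, and $\Gamma$ has cohomological dimension at most $d$, so $\RG(\cK)$ may be computed term by term. This shows that the unit is an isomorphism.

The truncation $\cK_{\geq-d}$ lies in $D^b(\cD\mmod)$, and $\RG(\cK_{<-d})$ has cohomology only in negative degrees. The composition
\[
N=\RG(\cK)\longrightarrow\RG(\cK_{\geq-d})\longrightarrow\big(\RG(\cK_{\geq-d})\big)_{\geq0}
\]
is therefore an isomorphism, so $N$ is a direct summand of $\RG(\cK_{\geq-d})$. Applying $\LLoc$, we see that $\cK$ is a direct summand of $\cK_{\geq-d}$. Hence $\cK\cong\cK_{\geq -d}$.
\end{proof}

We can now prove Theorem A.

\begin{theorem}\label{main}
If $\eta$ is generic and $\lambda$ is arbitrary, then derived localization holds for the quantization $\cD_k$ with period $\lambda+k\eta$ for all but finitely many $k\in\C$.
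\end{theorem}

\begin{proof}
Choose any ample line bundle $\sL$ on $\fX$, and let $c$ be the integer that Proposition \ref{generators} attaches to $L:=\sL|_\fM$. By Lemma \ref{line bundles}, each $\sL^m$ has a quantization $\sE_m$ over $\sD$. For $1\leq m\leq c$, let $b_m$ be the polynomial given by Proposition \ref{summand} for $\sE=\sE_m$ and $\sF=\sD$.

Suppose that $k$ is not a root of $b_1\cdots b_c$. The $\cD_k$-module $\cE_m:=\sE_m/(\tau-k)\sE_m$ quantizes $L^m$, and for $1\leq m\leq c$ it is a direct summand of a free module of finite rank. By Proposition \ref{generators}, $\cD_k$ generates $D^b(\cD_k\mmod)$, and Lemma \ref{formal} completes the proof.
\end{proof}

\begin{remark}
Proposition \ref{summand} also gives the abelian localization theorem \cite[Corollary B.1]{BPW}, if one grants two facts that were not needed above. Suppose that $\eta=c_1(L)$ with $L$ ample. Then $L$ extends to $\fX$, and a quantization of $L^{-1}$ over $\cD_k$ is a $\cD_k$--$\cD_{k+1}$ bimodule \cite[\S 2.1 and 5.2]{BPW}.

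Let $\sE$ quantize the extension of $L^{-1}$, and put $\cT_k:=\sE/(\tau-k)\sE$. Call two modules similar if each is a summand of a finite sum of copies of the other. Two applications of Proposition \ref{summand} show that $\cT_k$ is similar to $\cD_k$ for all integers $k\gg0$. For such $k$, induction on $m$ shows that
\[
\cT_k\otimes_{\cD_{k+1}}\cT_{k+1}\otimes\cdots\otimes\cT_{k+m-1},
\]
which quantizes $L^{-m}$, is similar to $\cD_k$ for every $m>0$. By Lemma \ref{serre}, $\cD_k$ is then a projective generator of $\cD_k\mmod$, so $\Gamma$ is an equivalence of abelian categories.
\end{remark}

\begin{thebibliography}{Lo17b}

\bibitem[BB]{BB} A. Beilinson and J. Bernstein, {\em Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 292} (1981).

\bibitem[BK]{BK} R. Bezrukavnikov and D. Kaledin, {\em Fedosov quantization in algebraic context}, Mosc. Math. J. {\bf 4} (2004).

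\bibitem[BPW]{BPW} T. Braden, N. Proudfoot, and B. Webster, {\em Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque {\bf 384} (2016), arXiv:1208.3863.

\bibitem[ES]{ES} P. Etingof and T. Schedler, {\em Poisson traces and D-modules on Poisson varieties}, with an appendix by I. Losev, Geom. Funct. Anal. {\bf 20} (2010), arXiv:0908.3868.

\bibitem[Ka06]{Ka06} D. Kaledin, {\em Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. {\bf 600} (2006).

\bibitem[Ka08]{Ka08} D. Kaledin, {\em Derived equivalences by quantization}, Geom. Funct. Anal. {\bf 17} (2008), arXiv:math/0504584.

\bibitem[KR]{KR} M. Kashiwara and R. Rouquier, {\em Microlocalization of rational Cherednik algebras}, Duke Math. J. {\bf 144} (2008).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, {\em Deformation quantization modules}, Ast\'erisque {\bf 345} (2012).

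\bibitem[Lo12]{Lo12} I. Losev, {\em Isomorphisms of quantizations via quantization of resolutions}, Adv. Math. {\bf 231} (2012), arXiv:1010.3182.

\bibitem[Lo15]{Lo15} I. Losev, {\em Procesi bundles and symplectic reflection algebras}, arXiv:1501.00643.

\bibitem[Lo17a]{Lo17a} I. Losev, {\em On categories $\mathcal O$ for quantized symplectic resolutions}, Compos. Math. {\bf 153} (2017), arXiv:1502.00595.

\bibitem[Lo17b]{Lo17b} I. Losev, {\em Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities}, Pure Appl. Math. Q. {\bf 13} (2017), arXiv:1604.06678.

\bibitem[Lo21]{Lo21} I. Losev, {\em Localization theorems for quantized symplectic resolutions}, arXiv:2103.11193.

\bibitem[MN]{MN} K. McGerty and T. Nevins, {\em Derived equivalence for quantum symplectic resolutions}, Selecta Math. {\bf 20} (2014).

\bibitem[Na08]{Na08} Y. Namikawa, {\em Flops and Poisson deformations of symplectic varieties}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008).

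\bibitem[Na15]{Na15} Y. Namikawa, {\em Poisson deformations and birational geometry}, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), arXiv:1305.1698.

\bibitem[Or]{Or} D. Orlov, {\em Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. {\bf 9} (2009).

\end{thebibliography}

\end{document}
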